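\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Om{\Omega}
\def\om{\omega}
\def\p{\partial}
\def\ep{\varepsilon}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\Hh{\widehat{H^1_0}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\title{Minimization of $\lambda_2(\Omega)$ with a perimeter constraint:\\
a short proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bucur, Buttazzo and Henrot showed that a plane set of given perimeter with least second Dirichlet eigenvalue exists, is convex and smooth, and has exactly two boundary points of zero curvature. We give an elementary proof. It uses no nodal line theorem for convex domains, no information on the multiplicity of the eigenvalue and no $H^2$ estimate. The main step is a reflection in a chord which bisects the perimeter; it also shows that every minimizer has an axis of symmetry. In $N$ dimensions, we obtain their existence theorems without weak $\gamma$-convergence or capacitary measures.
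\end{abstract}

\section{Introduction}
For a bounded open set $\Om\subset\R^N$, we write $\lambda_1(\Om)\le\lambda_2(\Om)\le\cdots$ for the eigenvalues of the Dirichlet Laplacian and $P(\Om)$ for the De Giorgi perimeter. The ball minimizes $\lambda_1$ whether one prescribes the volume or the perimeter. For $\lambda_2$ the answer depends on the constraint. It is a pair of equal balls if the volume is prescribed (see \cite{H}), while for the perimeter Bucur, Buttazzo and Henrot \cite{BBH} proved that, in the plane,
\begin{itemize}
\item a minimizer exists, and it is convex and of class $C^\infty$;
\item its boundary contains neither a segment nor a circular arc;
\item its curvature vanishes at exactly two points.
\end{itemize}
We give a simpler proof of this theorem (Theorems \ref{exist}, \ref{reg} and \ref{qual} below).

The proof in \cite{BBH} begins by showing that the optimal eigenvalue is simple. This uses Lin's multiplicity bound \cite{Lin}, the derivatives of a multiple eigenvalue, the $H^2$ estimate in convex domains \cite{Gri}, and the theorem of Melas \cite{Mel} and Alessandrini \cite{Ale} that the second nodal line of a convex plane domain meets the boundary at two points. The last theorem is used again to count the zeros of the curvature, and it is the deep ingredient of the proof.

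Existence and regularity were later extended to all eigenvalues and dimensions, up to a singular set, by De Philippis and Velichkov \cite{DV} and Bogosel \cite{Bog}, through the theory of almost minimal boundaries. Flat parts were excluded in \cite{BO}. As for nodal lines, Sun \cite{Sun} has recently given a short proof that the second nodal set of a convex domain has at least one point of contact with the boundary; it rests on the quantitative log-concavity of the first eigenfunction. Chen, Long and Zhang \cite{CLZ} obtain two points of contact in all simply connected plane domains, by a much longer argument.

None of these results is needed here. Our main observation is that for an \emph{optimal} domain the nodal line question is easy. If the normal derivative of the eigenfunction had one sign, then cutting the domain along a suitable chord and doubling one half would give a symmetric minimizer with the same property. A few lines due to Payne \cite{Pay} rule this out. Bisecting and reflecting goes back to Steiner's work on the isoperimetric problem, and was developed for constrained variational problems by Lopes \cite{Lop} and Mari\c s \cite{Mar}; we have not seen it applied to the present problem. For the regularity, we differentiate an explicit upper bound for $\lambda_2$ rather than $\lambda_2$ itself. That the gap $\lambda_1<\lambda_2$ is what matters was already pointed out in \cite{DV}, see also \cite{Bog}. The compactness of convex sets, the final bootstrap and the exclusion of circular arcs (which comes from \cite{HO}) are used as in \cite{BBH}.

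Section \ref{sec2} contains the whole proof in the plane. Section \ref{sec3}, which is independent of it, gives direct proofs of the existence theorems of \cite{BBH} for measurable sets in $\R^N$. Their comparison of measurable and open competitors \cite[Theorem 3.6]{BBH} is a separate statement which we do not revisit. In Section \ref{sec4} we deduce that plane minimizers have an axis of symmetry, a partial answer to a question in \cite{BBH}.

\section{The two-dimensional case}\label{sec2}
\subsection{Existence, regularity}
Given $c>0$, the problem is
\begin{equation}\label{pb}
\min\{\lambda_2(\Om)\ :\ \Om\subset\R^2\mbox{ bounded and open},\ P(\Om)\le c\}.
\end{equation}
By scaling, its solutions are the minimizers of $J(\Om)=P(\Om)^2\lambda_2(\Om)$ which have perimeter $c$. Deleting the nodal line from a solution gives another solution, so convexity and smoothness can only be asserted up to a set of measure zero.

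We use classical facts only: the min-max principle, the Faber--Krahn inequality, Courant's nodal domain theorem, Hopf's lemma, Schauder estimates, and the interior analyticity of solutions of $-\Delta w=\lambda w$. For a number $\lambda$ given by the context, we set
$$Q_A(v)=\int_A\big(|\nabla v|^2-\lambda v^2\big)\,dx,\qquad v^\pm=\max(\pm v,0).$$

\begin{lem}\label{test}
Let $G$ be a bounded connected open set and let $X\subset H^1_0(G)$ be a two-dimensional space on which $Q_G\le0$. Then $\lambda_2(G)\le\lambda$. If equality holds, $X$ contains an eigenfunction for $\lambda$, and so the elements of $X$ cannot all vanish on a subset of $G$ of positive measure.
\end{lem}

\begin{proof}
Some nonzero $v\in X$ is orthogonal to the first eigenfunction. Its Rayleigh quotient lies between $\lambda_2(G)$ and $\lambda$. If these are equal, $v$ is an eigenfunction; being analytic, it is nonzero almost everywhere.
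\end{proof}

The lemma applies in particular to the span of two nonzero functions with $v_1v_2=0$ and $Q_G(v_i)\le0$.

Taking the convex hull does not increase the perimeter of a smooth connected plane set. The next lemma, an elementary substitute for results of \cite{ACMM,FF}, extends this to rough and disconnected competitors.

\begin{lem}\label{hull}
The components of a bounded open set $\Om\subset\R^2$ of finite perimeter can be grouped into disjoint open sets $G_j$ with $\sum_jP(\conv G_j)\le P(\Om)$.
\end{lem}

\begin{proof}
Let $f_n$ be mollifications of $1_\Om$. Since $\int|\nabla f_n|\le P(\Om)$, the coarea formula and Sard's theorem give $t_n\in(0,1)$ such that $E_n=\{f_n>t_n\}$ is smooth and $P(E_n)\le P(\Om)$. Each compact subset of $\Om$ lies in $E_n$ for large $n$. Mark a point in each component of $\Om$. Along a diagonal subsequence, any two marked points are either eventually in the same component of $E_n$, or eventually in different ones. Group the components of $\Om$ accordingly. Then finitely many compact sets $K_j\subset G_j$ eventually lie in distinct components of $E_n$, whence $\sum_jP(\conv K_j)\le P(E_n)\le P(\Om)$. Now let $K_j$ increase to $G_j$.
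\end{proof}

\begin{theo}\label{exist}
Problem \eqref{pb} has a solution. If $\Om$ is any solution, then $\conv\Om$ is a solution and $|\conv\Om\sm\Om|=0$.
\end{theo}

\begin{proof}
First minimize $J$ among convex sets. By Blaschke's selection theorem, a minimizing sequence $K_n$ of perimeter $c$ converges, after translations and extraction, to a convex set. The limit has a nonempty interior $K$, since $\lambda_2(K_n)\ge\pi^2/\mathrm{width}(K_n)^2$. With the origin in $K$, we have $(1-\ep)K\subset K_n\subset(1+\ep)K$ for large $n$. Hence $J(K_n)\to J(K)=:J^*$.

Now let $\Om$ be any competitor, with groups $G_j$ as in Lemma \ref{hull}. Its spectrum is the union of those of the $G_j$, which leaves two cases.

Suppose that two groups have $\lambda_1(G_j)\le\lambda_2(\Om)$. Let $r$ be the radius of the disk whose first eigenvalue is $\lambda_2(\Om)$. By the Faber--Krahn and isoperimetric inequalities, both convex hulls have perimeter at least $2\pi r$, so $P(\Om)\ge4\pi r$. The convex hull of two tangent disks of radius $r$ has perimeter $(2\pi+4)r<4\pi r$ and second eigenvalue at most $\lambda_2(\Om)$. Thus $J(\Om)>J^*$.

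Otherwise $\lambda_2(\Om)=\lambda_2(G_j)$ for some $j$, and $J(\Om)\ge J(\conv G_j)\ge J^*$. This proves existence. If $J(\Om)=J^*$, then $P(\conv G_j)=P(\Om)$, so $G_j$ is the only group, and $\lambda_2(\conv\Om)=\lambda_2(\Om)$. Lemma \ref{test}, applied in $\conv\Om$ to the span of the first two eigenfunctions of $\Om$, gives $|\conv\Om\sm\Om|=0$.
\end{proof}

In the rest of this section, $\Om$ is a convex solution, $\lambda=\lambda_2(\Om)$, and $u$ is \emph{any} eigenfunction for $\lambda$ with $\int u^2=1$. On $\p\Om$ we denote by $s$ the arclength, by $\tau$ the unit tangent, by $n$ the outer normal and by $\C$ the curvature.

\begin{theo}\label{reg}
The set $\Om$ is of class $C^\infty$, $u\in C^\infty(\overline\Om)$, and
\begin{equation}\label{EL}
|\nabla u|^2=\frac{2\lambda}{c}\,\C\quad\mbox{on }\p\Om.
\end{equation}
\end{theo}

\begin{proof}
The eigenfunction $u$ is bounded. If $\Om\subset\{0<x_2<d\}$, the maximum principle gives $|u|\le\frac\lambda2\|u\|_\infty\,x_2(d-x_2)$. Using this for every supporting line we get $|u|\le C\dist(\cdot,\p\Om)$, and the interior gradient estimate shows that $\nabla u$ is bounded. Thus the symmetric matrix field
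$$T=(|\nabla u|^2-\lambda u^2)I-2\,\nabla u\otimes\nabla u$$
is bounded. It is smooth in $\Om$, where $\dv T=-2(\Delta u+\lambda u)\nabla u=0$.

Let $V\in C_c^\infty(\R^2;\R^2)$, $\Phi_t=\mathrm{Id}+tV$ and $\Om_t=\Phi_t(\Om)$. Let $u_1$ be the normalized first eigenfunction of $\Om$. Denote by $A(t)$ and $B(t)$ the Gram matrices of the pair $u_1\circ\Phi_t^{-1}$, $u\circ\Phi_t^{-1}$ for the Dirichlet and $L^2$ products on $\Om_t$. They are smooth in $t$ by a change of variables, and $A(0)=\mathrm{diag}(\lambda_1(\Om),\lambda)$, $B(0)=I$. By min-max, $\lambda_2(\Om_t)$ is at most the larger root $\Lambda(t)$ of $\det(A(t)-\Lambda B(t))=0$. Since $\lambda_1(\Om)<\lambda$, the root $\Lambda(0)=\lambda$ is simple. So $\Lambda$ is smooth near $0$, and
$$\Lambda'(0)=A_{22}'(0)-\lambda B_{22}'(0)=\int_\Om T:DV\,dx.$$
Moreover $P(\Om_t)=\int_{\p\Om}|\tau+t\,\p_sV|\,ds$. As $P(\Om_t)^2\Lambda(t)\ge J(\Om_t)\ge J(\Om)$, with equality at $t=0$, we obtain
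\begin{equation}\label{weak}
\int_\Om T:DV\,dx+\frac{2\lambda}{c}\int_{\p\Om}\tau\cdot\p_sV\,ds=0.
\end{equation}

Place the origin in $\Om$, apply the divergence theorem in $r\Om$ and let $r\uparrow1$. The first integral in \eqref{weak}, and hence the second, is then bounded in absolute value by $C\int_{\p\Om}|V|\,ds$. Write a piece of $\p\Om$ as a Lipschitz graph $x_2=h(x_1)$. Choosing $V=(0,\psi(x_1))$ on this piece and $V=0$ on the rest of $\p\Om$, we find
$$\Big|\int\frac{h'\psi'}{\sqrt{1+h'^2}}\,dx_1\Big|\le C\int|\psi|\,dx_1$$
for all test functions $\psi$. So $h'/\sqrt{1+h'^2}$ is Lipschitz, and since $h'$ is bounded, $\Om$ is of class $C^{1,1}$.

Fix $\alpha\in(0,1)$. For every $k\ge1$, the eigenfunctions of a $C^{k,\alpha}$ domain are $C^{k,\alpha}$ up to the boundary \cite[Theorems 8.34 and 6.19]{GT}. In particular $u\in C^{1,\alpha}(\overline\Om)$, and we may integrate by parts in both terms of \eqref{weak}. Since $Tn=-|\nabla u|^2n$ and $\p_s\tau=-\C n$, this gives \eqref{EL} almost everywhere. Finally, if $\Om$ is $C^{k,\alpha}$, then \eqref{EL} shows that $\C$ is $C^{k-1,\alpha}$, so that $\Om$ is $C^{k+1,\alpha}$.
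\end{proof}

\begin{rem}\rm
The simplicity of $\lambda$, which we shall not use, follows at once. Otherwise some normalized eigenfunction would have zero normal derivative at a point where $\C>0$, against \eqref{EL}.
\end{rem}

\subsection{Qualitative properties}
Put $g=\p u/\p n$. By \eqref{EL}, the zeros of $\C$ are those of $g$. We recall that a solution $w\in C^\infty(\overline\Om)$ of $-\Delta w=\lambda w$ satisfies
\begin{equation}\label{UC}
w=\frac{\p w}{\p n}=0\mbox{ on an arc of }\p\Om\quad\Longrightarrow\quad w\equiv0,
\end{equation}
because its extension by zero across the arc is a weak solution, hence analytic. Thus $g$ vanishes on no arc, and $\p\Om$ contains no segment.

Let $\gamma:\R/c\mathbb Z\to\p\Om$ be an arclength parametrization. The chord from $\gamma(s)$ to $\gamma(s+c/2)$ cuts $\Om$ into two open convex sets, which we call \emph{halves}. We denote by $\om(s)$ the one bounded by the arc $\gamma([s,s+c/2])$; the other is $\om(s+c/2)$. For a half $\om$, we choose coordinates in which $\om=\Om\cap\{x_2>0\}$, and define its \emph{double}
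$$G=\{(x_1,x_2)\ :\ (x_1,|x_2|)\in\Om\}.$$
It is a Jordan domain of perimeter $c$. The following lemma is the heart of the proof.

\begin{lem}\label{refl}
Assume that $u^-\not\equiv0$ in every half. Then there is a half $\om$ in which $u$ changes sign, whose double $G$ is a convex solution of \eqref{pb}, and such that $v(x_1,x_2)=u(x_1,|x_2|)$ is an eigenfunction of $G$ for $\lambda=\lambda_2(G)$.
\end{lem}

\begin{proof}
Testing the equation with $u^\pm$ gives $Q_\Om(u^+)=Q_\Om(u^-)=0$. The continuous function $f(s)=Q_{\om(s)}(u^-)$ therefore satisfies $f(s+c/2)=-f(s)$, and it has a zero. So there is a chord such that $Q(u^-)=0$ on both of its halves. One of them, $\om$, satisfies
$$u^+\not\equiv0\mbox{ in }\om,\qquad Q_\om(u^+)\le0.$$
Indeed, the two values of $Q(u^+)$ add up to zero. If $u^+$ vanishes identically on one half, we take the other; if not, we take a half where the value is nonpositive.

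The functions $v^+,v^-\in H^1_0(G)$ are nonzero and $Q_G(v^\pm)=2Q_\om(u^\pm)\le0$. By Lemma \ref{test}, $\lambda_2(G)\le\lambda$. As $P(G)=c$, the set $G$ is a solution of \eqref{pb} and $\lambda_2(G)=\lambda$. Being the interior of its closure, $G$ is convex by Theorem \ref{exist}. By Lemma \ref{test} again, some $z=av^++bv^-$ is an eigenfunction of $G$. It equals $au$ on the open set $\om\cap\{u>0\}$, hence on all of $\om$ by analyticity. Since $z$ is even, $z=av$.
\end{proof}

\begin{lem}\label{sign}
The function $g$ takes both signs.
\end{lem}

\begin{proof}
Suppose, say, that $g\ge0$. By \eqref{UC}, $g>0$ on a dense subset of $\p\Om$, so $u$ takes negative values in every half. Let $\om$, $G$, $v$ be given by Lemma \ref{refl}. We conclude with Payne's argument \cite{Pay}, applied to $w=\p u/\p x_2$.

On the chord, $w=0$, because $v$ is smooth and even. On the curved part of $\p\om$ we have $w=g\,n_2\ge0$, because $G$ is convex and symmetric. Hence $w^-\in H^1_0(\om)$, and testing $-\Delta w=\lambda w$ with $w^-$ gives $Q_\om(w^-)=0$. Now $u$ takes both signs in $\om$, and it vanishes at the upper end of each vertical section of $\om$. So $w$ takes both signs in $\om$ too. Thus $w^-|_\om$ and its mirror image, extended by zero, span a two-dimensional subspace of $H^1_0(G)$ on which $Q_G=0$. Its elements all vanish on the nonempty open set $\om\cap\{w>0\}$. This contradicts Lemma \ref{test}.
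\end{proof}

\begin{theo}\label{qual}
The boundary of a convex solution of \eqref{pb} has the following properties.
\begin{enumerate}
\item It contains no segment.
\item Its curvature vanishes at exactly two points.
\item It contains no circular arc.
\end{enumerate}
\end{theo}

\begin{proof}
The first item was noted after \eqref{UC}.

By Courant's theorem, $\{u>0\}$ and $\{u<0\}$ are connected. Let $p\ne q$ be boundary points where $g<0$. Since $u>0$ on short inner normal segments at $p$ and $q$, we can join $p$ to $q$ by a simple polygonal arc in $\{u>0\}$. This arc cuts $\Om$ into two parts, and $\{u<0\}$ lies in one of them. In the other part $u$ is nonnegative and superharmonic, so Hopf's lemma gives $g<0$ on the corresponding arc of $\p\Om$ between $p$ and $q$. Hence $\{g<0\}$ is connected, and so is $\{g>0\}$ by the same argument. By Lemma \ref{sign}, these are two disjoint nonempty open arcs. Their complement $\{g=0\}$ has two components, which are points by \eqref{UC}. This proves the second item.

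For the third we argue as in \cite{HO,BBH}. Suppose that $\p\Om$ contains an arc of a circle, and use polar coordinates $(r,\theta)$ about its center. On the arc, $u=0$, and $\p_ru$ is constant by \eqref{EL}. So $w=\p_\theta u=x_1\p_2u-x_2\p_1u$, which solves $-\Delta w=\lambda w$, vanishes identically by \eqref{UC}. On $\p\Om$ we have $|w|=|g|\,|x\cdot\tau|$, and $g$ has only two zeros. Therefore $|x|$ is constant on $\p\Om$ and $\Om$ is a disk, contrary to the second item.
\end{proof}

\section{The $N$-dimensional case}\label{sec3}
\subsection{Preliminaries}
We recall the setting of \cite{BBH}; details can be found in \cite[Section 2]{DV}, and in \cite{AFP} for sets of finite perimeter. For a measurable set $M\subset\R^N$ of finite measure, the space
$$\Hh(M)=\{v\in H^1(\R^N)\ :\ v=0\mbox{ a.e. outside }M\}$$
embeds compactly in $L^2(\R^N)$, and $\lambda_k(M)$ is defined by min-max in this space.

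Let $D$ be a bounded Lipschitz open set and $\A(D)$ the class of its quasi-open subsets, up to sets of zero capacity. For $A\in\A(D)$, let $w_A\in H^1_0(A)$ be the weak solution of $-\Delta w_A=1$. One says that $A_n$ $\gamma$-converges to $A$ if $w_{A_n}\to w_A$ in $L^2$. To each measurable $M\subset D$ corresponds a unique $A_M\in\A(D)$ with $H^1_0(A_M)=\Hh(M)$, and $A_M$ increases with $M$. A functional $F$ on $\A(D)$ is extended to measurable sets by $\widehat F(M)=F(A_M)$.

\subsection{A general existence result}
The proof of the next theorem in \cite{BBH} relies on the compactness and semicontinuity properties of weak $\gamma$-convergence. One can avoid them by replacing the minimizing sequence with a decreasing one.

\begin{theo}\label{general}
Let $F:\A(D)\to\overline\R$ be $\gamma$-lower semicontinuous and decreasing for inclusion, and let $L>0$. Then $\widehat F$ attains its minimum among measurable sets $M\subset D$ with $P(M)\le L$.
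\end{theo}

\begin{proof}
Take a minimizing sequence $M_n$. By compactness in $BV$, we may assume that $\sum_n|M_n\triangle M|<\infty$ for some $M\subset D$ with $P(M)\le L$. The sets
\begin{equation}\label{env}
E_n=M\cup\bigcup_{k\ge n}M_k
\end{equation}
decrease to $M$ up to a null set. So the closed subspaces $\Hh(E_n)$ of $H^1_0(D)$ decrease to $\Hh(M)$, and the orthogonal projections onto them converge strongly to the projection onto $\Hh(M)$. For the Dirichlet product, $w_A$ is the projection of $w_D$ onto $H^1_0(A)$. Hence $A_{E_n}$ $\gamma$-converges to $A_M$, and
$$\widehat F(M)\le\liminf_{n\to\infty}\widehat F(E_n)\le\liminf_{n\to\infty}\widehat F(M_n).\qedhere$$
\end{proof}

\subsection{The case of the second eigenvalue}
For $\lambda_2$ the box $D$ can be removed. We follow the concentration-compactness scheme of \cite{BBH,DV}, but the usual localization formula replaces the compactness theorem for resolvents.

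\begin{theo}\label{whole}
Let $N\ge2$ and $L>0$. Then $\lambda_2$ attains its minimum among measurable sets $M\subset\R^N$ with $|M|<\infty$ and $P(M)\le L$.
\end{theo}

\begin{proof}
Let $\ell$ be the infimum and $M_n$ a minimizing sequence. By the isoperimetric and Faber--Krahn inequalities, $\ell>0$ and $|M_n|$ is bounded away from $0$ and $\infty$. Tile $\R^N$ by unit cubes $K$. Summing the Sobolev inequality in $BV(K)$ over the cubes gives
$$|M_n|\le C\,(L+|M_n|)\,\sup_K|M_n\cap K|^{1/N}.$$
After translations and extraction, we thus have $M_n\to M$ in $L^1_{\rm loc}$, with $0<|M|<\infty$ and $0<P(M)\le L$. We may also assume that the measures $\nu_n=|D1_{M_n}|+1_{M_n}dx$ converge vaguely to a finite measure. If $R_n\to\infty$ slowly enough, then
$$\nu_n(B_{4R_n}\sm B_{R_n})\to0,\qquad|(M_n\triangle M)\cap B_{4R_n}|\to0.$$
By Fubini's theorem we can pick $r_n'\in(3R_n,4R_n)$ and $r_n''\in(R_n,2R_n)$ so that $M_n'=M_n\cap B_{r_n'}$ and $M_n''=M_n\sm B_{r_n''}$ satisfy
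\begin{equation}\label{split}
P(M_n')+P(M_n'')\le L+o(1),\qquad|M_n'\triangle M|\to0.
\end{equation}

Let $\theta_n$ be equal to $0$ in $B_{2R_n}$ and to $\pi/2$ outside $B_{3R_n}$, with $|\nabla\theta_n|\le2/R_n$. The map $v\mapsto(v\cos\theta_n,v\sin\theta_n)$ sends $\Hh(M_n)$ into $\Hh(M_n')\oplus\Hh(M_n'')$. It preserves the $L^2$ norm and adds $\int|\nabla\theta_n|^2v^2$ to the Dirichlet integral. So the second eigenvalue of the direct sum is at most $\ell+o(1)$. Along a subsequence, one of three cases occurs.

(i) $\lambda_2(M_n'')\le\ell+o(1)$. By \eqref{split}, $\limsup P(M_n'')\le L-P(M)<L$. A fixed dilation of $M_n''$ then contradicts the definition of $\ell$.

(ii) $\lambda_2(M_n')\le\ell+o(1)$. As in \eqref{env}, a subsequence of the $M_n'$ lies in one set of finite measure. Their first two eigenfunctions therefore subconverge, weakly in $H^1$ and strongly in $L^2$, to an orthonormal pair in $\Hh(M)$. Hence $\lambda_2(M)\le\ell$, and $M$ is a minimizer.

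(iii) Both $\lambda_1(M_n')$ and $\lambda_1(M_n'')$ are at most $\ell+o(1)$. Let $B$ be a ball with $\lambda_1(B)=\ell$. The Faber--Krahn and isoperimetric inequalities and \eqref{split} give $2P(B)\le L$, so two distant copies of $B$ form a minimizer.
\end{proof}

\section{Further remarks and open questions}\label{sec4}
\subsection{Symmetry}
On numerical evidence, the plane minimizers are expected in \cite[Section 4.2]{BBH} to have two axes of symmetry. Lemma \ref{refl} provides one.

\begin{prop}
Every convex solution $\Om$ of \eqref{pb} is symmetric about a line, with respect to which $u$ is even or odd.
\end{prop}

\begin{proof}
If Lemma \ref{refl} applies to $u$ or to $-u$, take $\om$, $G$ and $v$ from it. Otherwise $u\ge0$ in some half $\om$ and $u\le0$ in another. By Hopf's lemma, their open boundary arcs are disjoint. The two halves are then complementary, and $u=0$ on the chord. In this case the odd extension $v$ of $u|_\om$ is a sign-changing eigenfunction of the double $G$. So $\lambda_2(G)\le\lambda$, and $G$ is again a convex solution.

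In both cases $u=v$ on the convex set $U=\Om\cap G$, by analyticity. Hence $u$ vanishes on $\p U$, and it changes sign in $U$. Lemma \ref{test}, applied to the span of $u^+1_U$ and $u^-1_U$ both in $\Om$ and in $G$, shows that $|\Om\sm U|=|G\sm U|=0$. Thus $\Om=G$ and $u=v$.
\end{proof}

\subsection{The second axis}
The proposition does not say that the nodal line lies on an axis of symmetry. As observed in \cite{BBH}, this would give both axes by Steiner symmetrization. Our argument does not settle that question.

\begin{thebibliography}{99}

\bibitem{Ale} G. Alessandrini, Nodal lines of eigenfunctions of the fixed membrane problem in general convex domains, {\it Comment. Math. Helv.} 69 (1994), 142--154.

\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou, J.-M. Morel, Connected components of sets of finite perimeter and applications to image processing, {\it J. Eur. Math. Soc.} 3 (2001), 39--92.

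\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, {\it Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Bog} B. Bogosel, Regularity result for a shape optimization problem under perimeter constraint, arXiv:1606.05878.

\bibitem{BO} B. Bogosel, \'E. Oudet, Qualitative and numerical analysis of a spectral problem with perimeter constraint, {\it SIAM J. Control Optim.} 54 (2016), 317--340.

\bibitem{BBH} D. Bucur, G. Buttazzo, A. Henrot, Minimization of $\lambda_2(\Omega)$ with a perimeter constraint, arXiv:0904.2193 (2009).

\bibitem{CLZ} Z. Chen, C.-G. Long, S. Zhang, Multiplicity of the second Dirichlet eigenvalue and the nodal line conjecture on simply connected plane domains, arXiv:2612.11171.

\bibitem{DV} G. De Philippis, B. Velichkov, Existence and regularity of minimizers for some spectral functionals with perimeter constraint, arXiv:1303.0968.

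\bibitem{FF} A. Ferriero, N. Fusco, A note on the convex hull of sets of finite perimeter in the plane, {\it Discrete Contin. Dyn. Syst. Ser. B} 11 (2009), 103--108.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gri} P. Grisvard, {\it Elliptic problems in nonsmooth domains}, Pitman, 1985.

\bibitem{H} A. Henrot, {\it Extremum problems for eigenvalues of elliptic operators}, Birkh\"auser, 2006.

\bibitem{HO} A. Henrot, \'E. Oudet, Minimizing the second eigenvalue of the Laplace operator with Dirichlet boundary conditions, {\it Arch. Ration. Mech. Anal.} 169 (2003), 73--87.

\bibitem{Lin} C.-S. Lin, On the second eigenfunctions of the Laplacian in $\R^2$, {\it Comm. Math. Phys.} 111 (1987), 161--166.

\bibitem{Lop} O. Lopes, Radial symmetry of minimizers for some translation and rotation invariant functionals, {\it J. Differential Equations} 124 (1996), 378--388.

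\bibitem{Mar} M. Mari\c s, On the symmetry of minimizers, arXiv:0712.3386.

\bibitem{Mel} A. D. Melas, On the nodal line of the second eigenfunction of the Laplacian in $\R^2$, {\it J. Differential Geom.} 35 (1992), 255--263.

\bibitem{Pay} L. E. Payne, On two conjectures in the fixed membrane eigenvalue problem, {\it Z. Angew. Math. Phys.} 24 (1973), 721--729.

\bibitem{Sun} J. Sun, On the nodal set of the second eigenfunction of the Laplacian in convex domains in $\R^n$, arXiv:2611.19340.

\end{thebibliography}

\end{document}
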